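\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\LR}{L_{\mathrm R}}
\newcommand{\LL}{L_{\mathrm L}}

\begin{document}

\title{Control-field-free transparency at arbitrary photon number in waveguide-QED structures containing many giant atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an array of two-level giant atoms in a waveguide shows genuine electromagnetically induced transparency (EIT), that is, transparency without fluorescence. For any number of atoms and any layout of coupling points, the radiating atoms must form groups of even size with equal couplings, and each group must be dark by itself. From this we derive explicit necessary and sufficient conditions for all separate configurations, including all chains of small atoms. We do the same for arbitrary topologies in which every atom radiates and no coupling is shared by more than two atoms, where correlated clusters of dimers appear. Although $N$ atoms can have $N-1$ single-photon windows, at most one of them is genuine, except possibly when every nonzero coupling is shared by at least four atoms. Conversely, nested giant atoms can combine one genuine window with any finite list of windows, each transparent up to a prescribed photon number. All results are exact within the Markovian master equation.
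\end{abstract}

\maketitle

\section{Introduction}

In waveguide quantum electrodynamics (wQED), interference between the fields radiated by several atoms can open a narrow transparency window without any control field~\cite{Roy,Sheremet,Mukhopadhyay}. A single-photon spectrum does not reveal whether the window survives when more photons arrive. The accepted test for genuine electromagnetically induced transparency (EIT) is that the fluorescence is quenched as well~\cite{Ask}. Two co-located atoms with opposite detunings pass this test~\cite{Rephaeli,Fang}.

Giant atoms couple to the waveguide at several points, so their decay rates and exchange interactions can be designed independently~\cite{Kockum14,Kockum18,Kannan}. Following the examples of Ask \textit{et al.}~\cite{Ask}, Feng and Jia~\cite{Feng} gave conditions for EIT-like spectra of two giant atoms in the separate, braided and nested topologies. They found that the fluorescence is quenched when the dark state is collective, but not when it belongs to one atom. Single-photon amplitudes are now known for any number of giant atoms~\cite{Peng}, and arrays with multiple EIT-like windows have been designed~\cite{JiaCai}.

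At finite power, the relevant earlier work concerns pure steady states. The two-atom problem is well understood~\cite{Pichler,Soro,Zhang} and has been studied experimentally~\cite{Shah,Almanakly}. For more atoms, several families of solutions have been constructed. They include coherent quantum absorbers~\cite{Stannigel}, dimers and multimers of equally coupled spins at commensurate positions~\cite{Pichler}, and boundary-driven double chains~\cite{Lingenfelter}. These constructions give sufficient conditions. To our knowledge, it has remained unknown which arrays with arbitrary positions, couplings and frequencies can quench their fluorescence, and at how many frequencies they can do so.

In this paper we address these converse questions. We first prove, for every array, that genuine EIT forces the radiating atoms into even groups of equal coupling, each of which is separately dark. This reduction leads to a uniqueness theorem for the EIT frequency and to two complete classifications. One covers all separate configurations. The other covers all topologies of radiating atoms whose couplings are no more degenerate than EIT itself requires. Finally, we show that windows which are transparent only up to a finite photon number can be prescribed freely.

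Section~\ref{model} introduces the model and an algebraic criterion for transparency at a given photon number. Section~\ref{general} derives the constraints that hold in every topology, and Sec.~\ref{classification} gives the two classifications. Section~\ref{finite} constructs the windows with finite photon number. Section~\ref{conclusion} discusses the results and the cases left open. The longer proofs are in the appendixes.

\section{\label{model}Model and general criterion}

\subsection{Master equation}

We consider $N$ two-level atoms coupled to a lossless bidirectional waveguide. Atom $j$ has frequency $\omega_j$ and any number of coupling points, with decay rates $\gamma_{jm}$ and propagation phases $\phi_{jm}$ that increase from left to right. As in Ref.~\cite{Feng}, we use the rotating-wave and Markov approximations, so the phases are constants. Define
\begin{subequations}
\begin{align}
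z_{jm}&=\sqrt{\gamma_{jm}/2}\,e^{i\phi_{jm}},\qquad u_j=\sum_m z_{jm},\\
g_{jl}&=\sum_{m,m'}|z_{jm}z_{lm'}|\sin|\phi_{jm}-\phi_{lm'}|.
\label{gdef}
\end{align}
\end{subequations}
The individual and collective decays are $\Gamma_j=2|u_j|^2$ and $\Gamma_{jl}=2\,\mathrm{Re}(u_j^*u_l)$. The Lamb-shifted frequency is $\varepsilon_j=\omega_j+g_{jj}$, and $g_{jl}$ with $j\ne l$ is the exchange interaction.

A coherent probe of frequency $\omega$ and photon flux $|\alpha|^2$ is incident from the left. In the rotating frame, the master equation of Ref.~\cite{Kockum18} reads ($\hbar=1$)
\begin{equation}
\dot\rho=-i[H_\alpha,\rho]+\mathcal D[\LR]\rho+\mathcal D[\LL]\rho,
\label{master}
\end{equation}
where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$ and
\begin{subequations}
\begin{align}
H_\alpha&=H+\alpha\LR^\dagger+\alpha^*\LR,\\
H&=\sum_j c_j\sigma_j^+\sigma_j^-+\sum_{j\ne l}g_{jl}\sigma_j^+\sigma_l^-,\\
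\LR&=\sum_j u_j^*\sigma_j^-,\qquad \LL=\sum_j u_j\sigma_j^-,
\end{align}
\end{subequations}
with $c_j=\varepsilon_j-\omega$. Up to phases, the transmitted and reflected fields are $\alpha-i\LR$ and $\LL$. The total inelastic photon flux is
\begin{equation}
F=\sum_{s=\mathrm R,\mathrm L}\left(\langle L_s^\dagger L_s\rangle-|\langle L_s\rangle|^2\right).
\end{equation}

We call atom $j$ \emph{bright} if $u_j\neq0$ and \emph{dark} otherwise. Their numbers are $N_{\mathrm b}\geq1$ and $N_{\mathrm d}$. The ground state of the array is $\ket0$. A \emph{bound state} is an eigenvector of $H$, with a definite nonzero excitation number, that both $L_s$ annihilate.

\subsection{Photon capacity of a transparency window}

We say that the array shows \emph{genuine EIT} at $\omega$ if, for some $\alpha\ne0$, Eq.~\eqref{master} has a stationary state with $F=0$ and $\bra0\rho\ket0>0$. The second requirement excludes permanently trapped excitations, such as the singlet of two identical co-located atoms, which ignores the probe at every frequency.

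This definition reduces to the standard dark-state conditions~\cite{Kraus,Pichler}. If $F=0$, then $(L_s-\langle L_s\rangle)\rho=0$. Since $L_s$ is nilpotent, $L_s\rho=0$, so the probe is fully transmitted. Stationarity then gives $[H_\alpha,\rho]=0$. Hence $\rho$ is a mixture of eigenvectors of $H_\alpha$ annihilated by both $L_s$. The lowest excitation component of such a vector is either $\ket0$ or a bound state. In an array without bound states, the second requirement above is therefore automatic.

Take such an eigenvector with $\langle0|\Psi\rangle=1$. Its eigenvalue is $\bra0H_\alpha\ket\Psi=0$. Writing $\ket\Psi=\sum_k\alpha^k\psi_k$, where $\psi_k$ has $k$ excitations and $\psi_0=\ket0$, we obtain
\begin{equation}
H\psi_k=-\LR^\dagger\psi_{k-1},\qquad \LR\psi_k=\LL\psi_k=0
\label{hierarchy}
\end{equation}
for all $k\geq1$, with $\psi_k=0$ for $k>N$. Conversely, any solution gives a stationary state with $F=0$. These equations do not contain $\alpha$, so genuine EIT at one power implies genuine EIT at every power.

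We define the \emph{photon capacity} $n(\omega)$ as the largest $n$ for which Eq.~\eqref{hierarchy} can be solved for $1\le k\le n$. Single-photon transparency with transmission amplitude $t=1$ means $n\ge1$, and genuine EIT means $n=\infty$. If $1\le n<\infty$ and there is no bound state, Appendix~\ref{appflux} shows that
\begin{equation}
F=(n+1)\Lambda|\alpha|^{2n+2}+O(|\alpha|^{2n+3}),\qquad\Lambda>0.
\label{flux}
\end{equation}
The capacity can thus be measured from the power dependence of the fluorescence.

Two bounds follow directly. First, $\psi_1$ is an eigenvector, with eigenvalue $\omega$, of the single-excitation Hamiltonian compressed to $\ker\LR$. So $n(\omega)\ge1$ at no more than $N-1$ frequencies. Second, rescaling the excited states turns $\LR$ into the total spin-lowering operator of the bright atoms. Its kernel therefore has at most $N_{\mathrm b}/2$ bright excitations. A solution that reaches $\psi_k=0$ can be continued by zeros, so
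\begin{equation}
n(\omega)\le N_{\mathrm d}+\lfloor N_{\mathrm b}/2\rfloor\quad\text{or}\quad n(\omega)=\infty.
\label{gap}
\end{equation}

\section{\label{general}Constraints valid in every topology}

\subsection{Pairing of the couplings}

Divide the bright atoms into \emph{groups} according to the complex number $u_j^2$. Two atoms lie in the same group exactly when $\Gamma_j=\Gamma_l=|\Gamma_{jl}|$. By changing the signs of some operators $\sigma_j^\pm$, together with the corresponding $u_j$ and off-diagonal $g_{jl}$, we arrange that $u_j=a_G$ throughout each group $G$.

For a set $E$ of atoms, let $S_E^\pm=\sum_{j\in E}\sigma_j^\pm$ and $S_E^z=\frac12\sum_{j\in E}\sigma_j^z$. A vector annihilated by these operators is a \emph{singlet on $E$}.

\medskip\noindent\textbf{Result 1.} \textit{For any array and any solution of Eq.~\eqref{hierarchy} to all orders, the last nonzero component $\psi_M$ is a singlet on every group. In particular, every group has even size. Moreover,}
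\begin{equation}
S_G^-\psi_k=0\quad\textit{for every group $G$ and every $k$.}
\label{sepdark}
\end{equation}

The proof is in Appendix~\ref{apppair}. Thus an odd number of bright atoms can never show genuine EIT, however the frequencies and interactions are tuned and however many dark atoms are added. Equation~\eqref{sepdark} is also much stronger than the two output conditions in Eq.~\eqref{hierarchy}. Fields from unequally coupled atoms can cancel for one photon, but genuine EIT never relies on such a cancellation.

\subsection{\label{number}Number of genuine windows}

For a group of two atoms, $P=\{p,p'\}$, define
\begin{equation}
\nu_P=\frac{\varepsilon_p+\varepsilon_{p'}}2-g_{pp'},\qquad
\delta_P=\frac{\varepsilon_p-\varepsilon_{p'}}2.
\end{equation}

\medskip\noindent\textbf{Result 2.} \textit{An array shows genuine EIT at no more than one frequency in each of the following cases.}

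\textit{(a) Some group $P$ has exactly two atoms. Genuine EIT then requires $\omega=\nu_P$ and $\delta_P\neq0$, whatever the rest of the array is.}

\textit{(b) There are no dark atoms, and each group either has at most four atoms or has no internal exchange interaction.}
\medskip

To prove (a), put $b_P=(\sigma_p^-+\sigma_{p'}^-)/\sqrt2$ and $d_P=(\sigma_p^--\sigma_{p'}^-)/\sqrt2$. Let $\ket+=b_P^\dagger\ket{gg}$ and $\ket-=d_P^\dagger\ket{gg}$. Then $b_P$ and $b_P^\dagger$ annihilate $\ket-$, while $d_P\ket-=\ket{gg}$ and $d_P^\dagger\ket-=-\ket{ee}$. The Hamiltonian has the form
\begin{equation}
H_\alpha=H_P+H'+\left[b_P^\dagger(\Omega+X)+d_P^\dagger Y+\mathrm{H.c.}\right].
\label{pairH}
\end{equation}
Here $\Omega=\sqrt2\alpha a_P$, the operator $H'$ is Hermitian and acts on the other atoms, and $X,Y$ are linear in their lowering operators. The undriven pair Hamiltonian satisfies $H_P\ket-=(\nu_P-\omega)\ket-+\delta_P\ket+$.

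By Eq.~\eqref{sepdark}, $\ket\Psi=\ket{gg}\ket A+\ket-\ket B$ with $\ket A\ne0$. The four components of $H_\alpha\ket\Psi=0$ are
\begin{subequations}
\begin{align}
Y\ket B&=0,\label{p1}\\
(\Omega+X)\ket A+\delta_P\ket B&=0,\label{p2}\\
(\nu_P-\omega+H')\ket B+Y\ket A&=0,\label{p3}\\
H'\ket A+Y^\dagger\ket B&=0.\label{p4}
\end{align}
\end{subequations}
Since $X$ is nilpotent, $\Omega+X$ is invertible, and Eq.~\eqref{p2} forces $\delta_P\ne0$. Since $Y$ commutes with $X$, Eqs.~\eqref{p1} and \eqref{p2} give $Y\ket A=0$. Equations~\eqref{p1} and \eqref{p4} give $\bra AH'\ket B=0$. Equation~\eqref{p3} therefore implies
\begin{equation}
(\nu_P-\omega)\bra A(\Omega+X)\ket A=0.
\end{equation}
This holds for every real $\alpha\neq0$, with $\ket A=\sum_k\alpha^kA_k$. If $A_k$ is the last nonzero term, the matrix element is a polynomial with leading term $\sqrt2a_P\|A_k\|^2\alpha^{2k+1}$. Hence $\omega=\nu_P$.

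To prove (b), note that $\langle\psi_M|H|\psi_M\rangle=0$ by Eq.~\eqref{hierarchy}. In a singlet on every group, each atom is excited with probability $1/2$ and different groups have $\langle\sigma_j^+\sigma_l^-\rangle=0$. Consequently,
\begin{equation}
\omega=\frac1N\sum_j\varepsilon_j+\frac2N\sum_G\langle K_G\rangle,
\label{sumrule}
\end{equation}
where $K_G$ is the exchange term inside $G$, averaged in the normalized state $\psi_M$. It suffices to show that $\langle K_G\rangle$ is fixed by the couplings. This is clear for two atoms and for $K_G=0$.

For four atoms, let $\ket{jl}=\sigma_j^+\sigma_l^+\ket{gggg}$. The singlets are
\[
x_1(\ket{12}+\ket{34})+x_2(\ket{13}+\ket{24})+x_3(\ket{14}+\ket{23})
\]
with $\sum_ix_i=0$. Appendix~\ref{apppair} shows that $\sum_{j\ne l\in G}g_{jl}\sigma_j^-\sigma_l^-\psi_M=0$. This reads $\sum_iq_ix_i=0$, where $q_1=g_{12}+g_{34}$, $q_2=g_{13}+g_{24}$ and $q_3=g_{14}+g_{23}$. If the $q_i$ are not all equal, the condition selects a single singlet. If they all equal $q$, then $K_G=-q$ on every singlet. This proves (b).

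Together, Results 1 and 2(a) exclude a second genuine window unless every group contains at least four atoms.

\section{\label{classification}Genuine EIT in different configurations}

\subsection{\label{separate}Separate giant atoms}

Suppose that, for $j<l$, all coupling points of atom $j$ lie to the left of those of atom $l$. Every chain of small atoms is of this type. Equation~\eqref{gdef} becomes
\begin{equation}
g_{jl}=\mathrm{sgn}(l-j)\,\mathrm{Im}(u_j^*u_l),\qquad j\ne l.
\label{gsep}
\end{equation}
Dark atoms decouple completely, and we discard them. We cut the chain into \emph{segments}, defined as maximal sets of consecutive atoms with the same $\arg u_j$ modulo $\pi$. For small atoms, a segment is a maximal stretch whose spacings are multiples of half a wavelength.

\medskip\noindent\textbf{Result 3.} \textit{A separate array with arbitrary positions, couplings and frequencies shows genuine EIT at $\omega$ if and only if each segment can be divided into pairs $(j,l)$ with}
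\begin{equation}
\Gamma_j=\Gamma_l,\qquad \varepsilon_j-\omega=\omega-\varepsilon_l\ne0.
\label{seppairs}
\end{equation}

Sufficiency is the known dimer construction~\cite{Stannigel,Pichler}. Assign to each pair the state
\begin{equation}
\ket{gg}-\frac{\alpha u_j}{c_j}\left(\ket{eg}-\ket{ge}\right).
\label{dimer}
\end{equation}
It is annihilated by $\sigma_j^-+\sigma_l^-$, and the detuning and drive terms cancel on it. By Eq.~\eqref{gsep}, $g_{jl}=0$, and every other atom couples equally to $j$ and $l$. The exchange term therefore annihilates the product of these states.

The new statement is necessity, proved in Appendix~\ref{appsep}. It shows that multiple reflections between segments can never produce a fluorescence quench. For example, place one pair obeying Eq.~\eqref{seppairs} between the two atoms of another, with $\arg u$ differing by an angle that is not a multiple of $\pi$. Each pair shows genuine EIT alone, and the four atoms transmit a single photon perfectly. Nevertheless they do not show genuine EIT. Likewise, no chain of identical separate atoms shows it, and at most one window of any separate array is genuine.

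\subsection{\label{braided}Braided and nested giant atoms}

In general topologies, $g_{jl}$ is not tied to the $u_j$. Consider adding, on an unused stretch of waveguide, four braided points that belong to atoms $j,l,j,l$ and have amplitudes $z,z',-z,-z'$. This is the decoherence-free interaction of Ref.~\cite{Kockum18}. It adds $2\,\mathrm{Im}(z^*z')$ to $g_{jl}$ and changes neither the $u_j$ nor any other exchange term. Every real symmetric exchange matrix is therefore available.

We treat arrays without dark atoms in which no group has more than two atoms. By Result 1, all groups must then be pairs. The exchange between pairs $P=\{p,p'\}$ and $Q=\{q,q'\}$ contains the terms $\lambda_{PQ}b_P^\dagger d_Q$ and $\chi_{PQ}d_P^\dagger d_Q$, with
\begin{subequations}
\begin{align}
\lambda_{PQ}&=\tfrac12(g_{pq}-g_{pq'}+g_{p'q}-g_{p'q'}),\\
\chi_{PQ}&=\tfrac12(g_{pq}-g_{pq'}-g_{p'q}+g_{p'q'}).
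\end{align}
\end{subequations}
The same holds with $P$ and $Q$ interchanged. Every remaining term contains $b_P$ or $b_Q$. We set
\begin{equation}
\mu_{PQ}=\frac{a_Q\lambda_{PQ}}{a_P\delta_Q}.
\end{equation}

\medskip\noindent\textbf{Result 4.} \textit{An array without dark atoms whose groups are pairs shows genuine EIT at $\omega$ if and only if:}

\textit{(i) $\nu_P=\omega$ and $\delta_P\ne0$ for all $P$;}

\textit{(ii) $\chi_{PQ}=0$ for all $P\neq Q$;}

\textit{(iii) the pairs can be divided into clusters such that $\mu_{PQ}=0$ between different clusters and $\mu_{PQ}$ is a constant $\mu_C$ for all $P\ne Q$ in a cluster $C$;}

\textit{(iv) $1+k\mu_C\ne0$ for $1\le k<|C|$, where $|C|$ is the number of pairs in $C$.}
\medskip

Condition (i) is Result 2(a). By Eq.~\eqref{sepdark}, $\ket\Psi=\sum_U\Psi_U\ket U$, where $\ket U$ has the pairs of the set $U$ in $\ket{gg}$ and all others in $\ket-$. Every $b_P$ annihilates these states, and $\Psi_\emptyset\ne0$ by Result 1. The component of $H_\alpha\ket\Psi$ with $P$ in $\ket{ee}$, $Q$ in $\ket{gg}$ and all other pairs in $\ket-$ is $-\chi_{PQ}\Psi_\emptyset$. This gives (ii).

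Given (i) and (ii), every component of $H_\alpha\ket\Psi$ has exactly one pair in $\ket+$. These components vanish if and only if, for all $U$ and all $P\in U$,
\begin{equation}
\sqrt2\alpha a_P\Psi_U+\delta_P\Psi_{U\setminus P}+\sum_{Q\in U\setminus P}\lambda_{PQ}\Psi_{U\setminus Q}=0.
\end{equation}
Substitute
\begin{equation}
\Psi_U=\Psi_\emptyset\,f(U)\prod_{P\in U}\frac{-\delta_P}{\sqrt2\alpha a_P}.
\label{clusterstate}
\end{equation}
Then $f(\emptyset)=1$, and the equations become
\begin{equation}
f(U)=f(U\setminus P)+\sum_{Q\in U\setminus P}\mu_{PQ}f(U\setminus Q).
\label{recursion}
\end{equation}
The right-hand side must not depend on the choice of $P$. For one pair, $f=1$. For two pairs, $f=1+\mu_{PQ}$, so $\mu_{PQ}=\mu_{QP}$. For three pairs,
\[
f=1+\mu_{PQ}+\mu_{PR}+\mu_{QR}+2\mu_{PQ}\mu_{PR},
\]
so $\mu_{PQ}\mu_{PR}=\mu_{PQ}\mu_{QR}=\mu_{PR}\mu_{QR}$. If two of these three coefficients are nonzero, all three are equal. This is (iii). Conversely, under (iii) the unique solution of Eq.~\eqref{recursion} is
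\begin{equation}
f(U)=\prod_C\ \prod_{k=0}^{|U\cap C|-1}(1+k\mu_C),
\label{weights}
\end{equation}
as substitution confirms. The amplitude of $\ket0$ is nonzero exactly under (iv). This completes the proof.

If all $\mu_C$ vanish, the state is a product of dimers. Otherwise Eqs.~\eqref{clusterstate} and \eqref{weights} entangle the pairs within each cluster, although these pairs have different couplings and the waveguide is not chiral.

Two coupling points per atom suffice for an example. Braid atoms $p,q$ with real $u_p=a_P$ and $u_q=a_Q$, where $a_P^2\ne a_Q^2$, and with $g_{pq}=g\ne0$. To their right, place a copy $p',q'$ with all $z_{jm}$ complex conjugated. Then $g_{p'q'}=-g$, and all other exchange terms vanish. Hence $\lambda_{PQ}=\lambda_{QP}=g$ and $\chi_{PQ}=0$. Given (i), genuine EIT occurs exactly when
\begin{equation}
\frac{\delta_P}{\Gamma_P}=\frac{\delta_Q}{\Gamma_Q},\qquad a_P\delta_Q\ne-ga_Q.
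\end{equation}
This smallest example has the mirror structure familiar from Refs.~\cite{Stannigel,Lingenfelter}.

\subsection{Comparison with the two-atom conditions}

For two atoms $a,b$, and before the sign changes of Sec.~\ref{general}, Results 1 and 4 reduce to $\Gamma_a=\Gamma_b=|\Gamma_{ab}|$, $\varepsilon_a\ne\varepsilon_b$, and
\begin{equation}
\omega=\tfrac12(\varepsilon_a+\varepsilon_b)-\mathrm{sgn}(\Gamma_{ab})\,g_{ab}.
\end{equation}
These are the collective-state conditions of Feng and Jia~\cite{Feng}. Their second type of transparency, based on a dark atom, has a single bright atom and is excluded by Result 1. By Eq.~\eqref{gap}, its capacity is one. We now extend this second type to any capacity.

\section{\label{finite}Windows with prescribed photon capacity}

\noindent\textbf{Result 5.} \textit{Let $\omega^{(0)},\dots,\omega^{(W)}$ be distinct frequencies and $n_1,\dots,n_W$ positive integers. There is an array of $2+\sum_wn_w$ atoms, each with at most two coupling points, for which $n(\omega^{(0)})=\infty$, $n(\omega^{(w)})=n_w$ for $w\ge1$, and $n(\omega)=0$ elsewhere. The same list without the window at $\omega^{(0)}$ is realized with one atom fewer.}
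\medskip

As a core, take two small atoms one wavelength apart, with $u=a>0$ and frequencies $\omega^{(0)}\pm\delta$, $\delta\neq0$. Surround them with successively nested giant atoms, $n_w$ of which have frequency $\omega^{(w)}$. Outer atom $j$ has amplitudes $z_j=-i|z_j|$ on the left and $-z_j$ on the right, so it is dark. Its exchange with any atom $l$ inside it is $2\,\mathrm{Im}(z_j^*u_l)$. The outer atoms therefore couple equally to both core atoms and not to each other. In Eq.~\eqref{pairH}, $Y=0$, $X=\sum_jx_j\sigma_j^-$ with all $x_j\ne0$, and $H'=\sum_jc_j\sigma_j^+\sigma_j^-$.

At $\omega^{(0)}$, the dimer~\eqref{dimer} with all outer atoms in the ground state gives genuine EIT. At any other $\omega$, the output conditions give $\psi_k=\ket{gg}A_k+\ket-B_{k-1}$, and Eq.~\eqref{hierarchy} becomes
\begin{subequations}
\begin{gather}
H'A_k=0,\qquad H'B_{k-1}=(\omega-\omega^{(0)})B_{k-1},\\
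XA_k+\delta B_{k-1}=-\sqrt2aA_{k-1}.\label{shell}
\end{gather}
\end{subequations}
Let $J$ be the set of outer atoms resonant with $\omega$, and let $X_J$ be their part of $X$. Projecting Eq.~\eqref{shell} onto $\ker H'$ gives $X_JA_k=-\sqrt2aA_{k-1}$. Hence $X_J^kA_k\ne0$, which requires $k\le|J|$. For all $k\le|J|$, a solution is $B_{k-1}=0$ and
\begin{equation}
A_k=(-\sqrt2a)^k\frac{(|J|-k)!}{|J|!}\sum_{\substack{I\subseteq J\\|I|=k}}\ \prod_{j\in I}\frac{\sigma_j^+}{x_j}\ket0.
\label{Ak}
\end{equation}
Thus $n(\omega)=|J|$. For a core of one atom, the same argument applies with $B$ absent and $\sqrt2a$ replaced by $a$.

The one-atom core with a single window attains the bound~\eqref{gap}. Suppose its $n$ outer atoms have equal exchange $g$, and the core is also resonant and has decay rate $\Gamma$. Starting from $\ket0$, the outer atoms stay permutation symmetric. This sector has no bound state, because $X$ annihilates no excited symmetric state. Equations~\eqref{flux}, \eqref{Ak} and \eqref{Lambda} give, to leading order,
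\begin{equation}
\frac F{|\alpha|^2}\simeq\frac{2(n+1)}{(n!)^2}\left(\frac{\Gamma|\alpha|^2}{2g^2}\right)^{n}.
\end{equation}
The mechanism within one window is closely related to the unconventional saturation of a lossy cavity coupled to $n$ emitters, found by Karmstrand \textit{et al.}~\cite{Karmstrand}. Result 5 shows that any number of such windows can coexist, without changing one another's capacities or spoiling a genuine window.

\section{\label{conclusion}Conclusions and discussions}

We have shown that genuine control-field-free EIT requires even, separately dark groups of equally coupled atoms, for any number of atoms and any topology. We have obtained necessary and sufficient conditions for all separate arrays and for all arrays made of pairs with distinct couplings. Among arrays with a group of fewer than four atoms, the possible capacity functions are now known completely. They are the functions $n(\omega)$ that vanish outside a finite set and are infinite at no more than one frequency.

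Two questions remain open. We have not excluded two genuine windows in braided or nested arrays in which every group has at least four atoms and Result 2(b) does not apply, although we know of no such example. We also have no explicit classification for general topologies with dark atoms or larger groups. There, Eq.~\eqref{hierarchy} gives an exact finite test and Results 1 and 2 give necessary conditions.

The analysis assumes two-level atoms and neglects retardation, dephasing and loss. These effects will in general add a background to $F$. Above that background, the exponent in Eq.~\eqref{flux} distinguishes windows that look alike in single-photon spectra.

\appendix

\section{\label{appflux}Inelastic flux at weak drive}

Assume that $1\le n<\infty$ and that there is no bound state. The argument also applies within an invariant symmetry sector containing $\ket0$. Let $H_{\mathrm{eff}}=H-\frac i2\sum_sL_s^\dagger L_s$. Its eigenvalues on the excited sectors have negative imaginary parts, since a real one would give a bound state. Define
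\begin{equation}
\psi_{n+1}=-H_{\mathrm{eff}}^{-1}\LR^\dagger\psi_n,\qquad\Lambda=\sum_s\|L_s\psi_{n+1}\|^2.
\label{Lambda}
\end{equation}
Then $\Lambda>0$, since otherwise the capacity would exceed $n$.

The operator $H_{\mathrm{eff}}+\alpha\LR^\dagger+\alpha^*\LR$ maps $\sum_{k\le n+1}\alpha^k\psi_k$ to $O(|\alpha|^{n+2})$. Its eigenvalue near zero is simple. Hence its normalized eigenvector $\ket\Phi$ is proportional to this sum up to $O(|\alpha|^{n+2})$, and
\[
L_s\ket\Phi=\alpha^{n+1}L_s\psi_{n+1}+O(|\alpha|^{n+2}).
\]
The generator $\mathcal L_\alpha$ of Eq.~\eqref{master} maps $\ket\Phi\bra\Phi$ to
\[
\Xi=\sum_s\left(L_s\ket\Phi\bra\Phi L_s^\dagger-\|L_s\Phi\|^2\ket\Phi\bra\Phi\right),
\]
which is traceless and $O(|\alpha|^{2n+2})$. The generator $\mathcal L_0$ is triangular in the excitation numbers and has a simple zero eigenvalue. For small $\alpha$, $\mathcal L_\alpha$ therefore has a bounded inverse on traceless operators. The stationary state is $\ket\Phi\bra\Phi+\rho'$, with $\rho'=-\mathcal L_\alpha^{-1}\Xi$.

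The first term contributes $\Lambda|\alpha|^{2n+2}$ to $\sum_s\langle L_s^\dagger L_s\rangle$. With $\mathcal N$ the excitation number, the second contributes
\[
-\mathrm{Tr}(\mathcal N\mathcal L_0\rho')\simeq\mathrm{Tr}(\mathcal N\Xi)\simeq n\Lambda|\alpha|^{2n+2}.
\]
All errors are $O(|\alpha|^{2n+3})$. Finally, $\bra0L_s\psi_{n+1}=0$, so $\langle L_s\rangle=O(|\alpha|^{n+2})$. This proves Eq.~\eqref{flux}.

\section{\label{apppair}Proof of Result 1}

\subsection{Two lemmas}

\textbf{Lemma 1.} \textit{Let $\xi$ be a singlet on $E$, and let $f_j$ be complex numbers or operators acting outside $E$. If $\sum_{j\in E}f_j\sigma_j^\beta\xi=0$ for one of $\beta=+,-,z$, this holds for all three. If the $f_j$ are numbers, $\xi$ is then a singlet on each level set of $f$.}

The first claim follows by taking commutators with $S_E^\pm$. Repeated commutators of $S_E^\pm$ with $\sum_jf_j\sigma_j^z$ show that $\sum_jf_j^r\sigma_j^\pm\xi=0$ for all integers $r\ge0$. Polynomial interpolation then isolates each level set.

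\textbf{Lemma 2.} \textit{If $\LR^\dagger\xi=\LL\xi=0$, then $\xi$ is a singlet on every group.}

Indeed, $[\LR^\dagger,\LL]=\sum_ju_j^2\sigma_j^z$ annihilates $\xi$. Repeated commutators give $\sum_ju_j^{2r+1}\sigma_j^\pm\xi=0$, and interpolation in $u_j^2$ isolates each group.

Equation~\eqref{hierarchy} at $k=M+1$ gives $\LR^\dagger\psi_M=0$. By Lemma 2, $\psi_M$ is a singlet on every group. All groups thus have even size, and their total spins $s_G$ take integer values.

\subsection{Descent in the excitation number}

Put $y_j=\sum_{l\ne j}g_{jl}\sigma_l^-$ and
\begin{equation}
\begin{gathered}
D_G=\sum_{j\in G}c_j\sigma_j^-,\qquad V_G=\sum_{j\in G}\sigma_j^zy_j,\\
R_G=\sum_{j\in G}\sigma_j^-y_j.
\end{gathered}
\end{equation}
All lowering operators commute with one another, and
\begin{equation}
[S_G^-,H]=D_G-V_G,\qquad[S_{G'}^-,V_G]=2\delta_{GG'}R_G.
\label{comm}
\end{equation}

Suppose $\xi$ is a singlet on every group and $R_G\xi=0$. Split $R_G$ according to whether the atom $l$ in $y_j$ lies in $G$, lies in a given other group, or is dark. These parts shift the $S^z$ eigenvalues differently, so each annihilates $\xi$. Their commutators with $S_G^+$ are the corresponding parts of $V_G$, the first multiplied by two. Thus
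\begin{equation}
R_G\xi=0\quad\Longrightarrow\quad V_G\xi=0.
\label{RV}
\end{equation}

Let $\xi_k$ be the component of $\psi_k$ that is a singlet on every group. Let $\mathcal W_k$ be spanned by the $\xi_{k'}$ with $k'\ge k$ and their images under products of lowering operators. Every $S_G^-$ annihilates $\mathcal W_k$. We prove by downward induction that
\begin{equation}
\psi_k-\xi_k\in\mathcal W_{k+1},\qquad R_G\xi_{k'}=0\ \text{ for all }G,\ k'>k.
\label{induction}
\end{equation}
This is trivial for $k=N+1$, and it implies Eq.~\eqref{sepdark}.

Assume it for some $k\ge1$, and let $w=\LR^\dagger\psi_{k-1}=-H\psi_k$. Since $S_G^-\psi_k=0$ and $R_G\psi_k=R_G\xi_k$, Eq.~\eqref{comm} gives
\begin{equation}
S_{G'}^-S_G^-w=2\delta_{GG'}R_G\xi_k.
\label{two}
\end{equation}
Any product of three operators $S^-$ therefore annihilates $w$.

Decompose all vectors by their spins $(s_G)$ and by the \emph{level} $\sum_G(S_G^z+s_G)$, which counts raisings above the lowest weight. The operators $\LR^\dagger=\sum_Ga_GS_G^+$ and $\LL=\sum_Ga_GS_G^-$ preserve the spins and shift the level by $+1$ and $-1$. We have just shown that $w$ contains only levels up to two. A component of $\psi_{k-1}$ of level two or more is thus annihilated by both $\LR^\dagger$ and $\LL$. By Lemma 2 it would have level zero, so it vanishes.

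For fixed spins, write the level-one component of $\psi_{k-1}$ as $\sum_Ga_GS_G^+\theta_G$. The sum runs over groups with $s_G>0$, and each $\theta_G$ has level zero. The condition $\LL\psi_{k-1}=0$ and Eq.~\eqref{two} give
\begin{subequations}
\begin{gather}
\sum_Ga_G^2s_G\theta_G=0,\label{t1}\\
\theta_G+\theta_{G'}=0\qquad(G\ne G'),\label{t2}\\
2a_G^2s_G(2s_G-1)\theta_G=[R_G\xi_k],\label{t3}
\end{gather}
\end{subequations}
where the bracket denotes the component with the given spins. The coefficient in Eq.~\eqref{t3} is nonzero because $s_G$ is a positive integer.

The vector $R_G\xi_k$ arises from a singlet by lowering two atoms. Its components have either one nonzero spin, or exactly two nonzero spins, both equal to one. For any other pattern of spins, Eq.~\eqref{t3} gives $\theta_G=0$. For one nonzero spin, Eq.~\eqref{t1} gives $\theta_G=0$. For two spins equal to one, Eqs.~\eqref{t1} and \eqref{t2} give $(a_G^2-a_{G'}^2)\theta_G=0$, and again $\theta_G=0$. Hence $\psi_{k-1}$ has level zero, and Eq.~\eqref{two} gives $R_G\xi_k=0$.

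Applying $S_G^-$ to Eq.~\eqref{hierarchy} now yields
\begin{equation}
(D_G-V_G)\psi_k=2a_GS_G^z\psi_{k-1}.
\label{descent}
\end{equation}
The space $\mathcal W_k$ is invariant under $D_G$ and $S_G^z$. It is also invariant under $V_G$. Indeed, $V_G$ annihilates its generators by Eq.~\eqref{RV}, and $[V_G,\sigma_j^-]$ is a polynomial in lowering operators. Thus $S_G^z\psi_{k-1}\in\mathcal W_k$ for every $G$. It follows that $\mathcal W_k$ contains each joint $S^z$ eigencomponent of $\psi_{k-1}$ with some nonzero eigenvalue. The remaining component is $\xi_{k-1}$. This proves Eq.~\eqref{induction} for $k-1$.

\section{\label{appsep}Necessity in Result 3}

Take a solution of Eq.~\eqref{hierarchy} to all orders for a separate array without dark atoms. Put $\xi=\psi_M$ and $\psi_{-1}=0$. Singlets on every group occur only at $M=N/2$. By Eq.~\eqref{induction}, every $\psi_k$ is therefore a polynomial in lowering operators applied to $\xi$.

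Call two atoms \emph{twins} if they lie in the same segment and have the same $u_j$ and $c_j$. Permutations of twins preserve Eq.~\eqref{hierarchy} and $\ket0$. After averaging over them, we may assume that $\xi$ is symmetric under these permutations.

\subsection{Classes of equal squared detuning}

By Eq.~\eqref{gsep}, there is no exchange inside a group. Equation~\eqref{sumrule} then gives $\sum_jc_j=0$. Hence $H=\sum_GD_G^z+K$, with $D_G^z=\frac12\sum_{j\in G}c_j\sigma_j^z$ and $K=\sum_j\sigma_j^+y_j$. Lemma 1 and $R_G\xi=0$ give $K\xi=0$. Equation~\eqref{descent}, divided by $2a_G$ and summed over $G$, gives
\begin{equation}
\psi_{M-1}=-\sum_G\frac{D_G\xi}{2a_G}.
\label{first}
\end{equation}

Consider the part of $H\psi_{M-1}$ with spin one on $G$ and spin zero on all other groups. It has lowest weight, so it is orthogonal to the range of $\LR^\dagger$ and must vanish. The vectors $KD_G\xi=\sum_{j\in G}c_j\sigma_j^zy_j\xi$ and $D_{G'}^zD_G\xi$ with $G'\ne G$ have two nonzero spins and do not contribute. The remaining term is
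\[
D_G^zD_G\xi=\frac14S_G^+D_G^2\xi-\frac12\sum_{j\in G}c_j^2\sigma_j^-\xi.
\]
Its first part has spin two, so its second part vanishes.

By Lemma 1, $\xi$ is a singlet on each \emph{class} $E$, meaning a maximal set of atoms with the same $u_j=a_E$ and the same $c_j^2$. Thus $S_E^-\psi_k=0$ for all $k$. Applying $S_E^-$ once and twice to Eq.~\eqref{hierarchy} shows that Eq.~\eqref{descent} holds for classes and that $R_E\xi=0$. By Lemma 1, $V_E\xi=0$ as well.

No class has $c_j=0$. Otherwise $-V_E\psi_k=2a_ES_E^z\psi_{k-1}$, where $V_E$ commutes with $S_E^z$. The component with $S_E^z=-|E|/2$ vanishes for $k=N+1$. It would then vanish for every $k$, contradicting $\psi_0=\ket0$.

\subsection{Constraints between classes}

For $E\ne E'$, Eqs.~\eqref{descent} and \eqref{first} give the component of $\psi_{M-2}$ with $S_E^z=S_{E'}^z=-1$. Using $[V_E,D_E]=-2\sum_{j\in E}c_j\sigma_j^-y_j$, it is
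\[
\frac{D_ED_{E'}\xi}{4a_Ea_{E'}}+\frac12\sum_{j\in E,\,l\in E'}g_{jl}\kappa_j\sigma_j^-\sigma_l^-\xi,\qquad\kappa_j=\frac{c_j}{u_j^2}.
\]
This vector must be unchanged when $E$ and $E'$ are interchanged. Combining this fact with $R_E\xi=0$, and applying Lemma 1 to both classes, we find
\begin{subequations}
\label{ising}
\begin{gather}
\sum_{j\in E,\,l\in E'}g_{jl}\sigma_j^z\sigma_l^z\xi=0,\\
\sum_{j\in E,\,l\in E'}g_{jl}(\kappa_j-\kappa_l)\sigma_j^z\sigma_l^z\xi=0.
\end{gather}
\end{subequations}

Project $\xi$ onto definite values $\sigma_l^z=\zeta_l=\pm1$ of all atoms outside $E$, and suppose the projection is nonzero. By Eq.~\eqref{ising} and Lemma 1, it is a singlet on each joint level set in $E$ of the functions
\[
f_j^{E'}=\sum_{l\in E'}g_{jl}\zeta_l,\qquad
h_j^{E'}=\kappa_jf_j^{E'}-\sum_{l\in E'}g_{jl}\kappa_l\zeta_l.
\]
To see this, apply the lemma to a generic linear combination of these functions. We call the joint level sets \emph{cells}.

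Let $E'$ have a different phase from $E$ modulo $\pi$. Since $\sum_{l\in E'}\zeta_l=0$, Eq.~\eqref{gsep} gives
\[
f_j^{E'}=-2\,\mathrm{Im}(a_E^*a_{E'})\,x_{E'}(j),\qquad x_{E'}(j)=\sum_{l\in E',\,l<j}\zeta_l.
\]
The last sum in $h_j^{E'}$ depends on $j\in E$ only through its segment. Two atoms of $E$ therefore lie in different cells in either of the following cases:

(A) their values of $x_{E'}$ differ;

(B) they share a segment, have opposite $c_j$, and have $x_{E'}\neq0$.

\subsection{Each segment is dark by itself}

We claim that $\xi$ is a singlet on the intersection of each class with each segment. Suppose not. Number the segments from the left, let $r$ be the first one where the claim fails, and let $E_0$ be a class for which it fails there.

Call an assignment of values $\zeta_j$ to some atoms \emph{allowed} if the corresponding projection of $\xi$ is nonzero. By Lemma 1, there is an allowed assignment on segments $1,\dots,r$ in which the sum of $\zeta_j$ over the atoms of $E_0$ in segment $r$ is nonzero. In earlier segments, these sums vanish for every class. Let $\tau_E$ be the sign of the sum for class $E$ in segment $r$, with $\tau_E=+1$ if the sum is zero.

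We show that the assignment stays allowed when every later atom of each class $E$ is given $\zeta_j=\tau_E$. The total sum over $E_0$ is then nonzero, contradicting $S_{E_0}^z\xi=0$.

Proceed from left to right by segments, and treat one maximal set of twins at a time. Let the next set be $I\subseteq E$, in segment $r'>r$. Choose a class $E'$ that occurs in segment $r'-1$, taking $E'=E_0$ if $r'-1=r$. Its phase differs from that of $E$ modulo $\pi$. By construction, $|x_{E'}|$ on $I$ is nonzero and strictly larger than at any atom of $E$ in an earlier segment.

Temporarily extend the assignment, in any allowed way, to all atoms outside $E$. By (A) and (B), the cell containing $I$ contains no atom that has already been assigned. The projected vector is therefore nonzero, is a singlet on this cell, and is symmetric in $I$.

Suppose its projection onto $\zeta_j=\tau_E$ for all $j\in I$ vanished. By rotation invariance on the cell, so would its projection onto every spin-coherent state of $I$. These states span the symmetric subspace, so the vector itself would vanish. The assignment can thus be extended to $I$. Dropping the temporary values and continuing proves the claim.

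Consequently $S_T^-\psi_k=0$ for every intersection $T$ of a class with a segment. By Eq.~\eqref{gsep}, each $y_j$ is a linear combination of these operators, so $K\psi_1=0$. Equation~\eqref{hierarchy} then gives $\psi_1=-\sum_j(u_j/c_j)\sigma_j^+\ket0$, and $S_T^-\psi_1=0$ becomes
\begin{equation}
\sum_{j\in T}\frac1{c_j}=0.
\end{equation}
All $|c_j|$ in $T$ are equal and nonzero, so $T$ contains equally many positive and negative detunings. This is the pairing~\eqref{seppairs}.

\end{document}
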